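# The sharp Jackson inequality in $L_p$: Chernykh's theorems do not extend

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1967 Berdyshev showed that the constant in Jackson's inequality $E_{n-1}(f)_p\le K\,\omega(f,\delta)_p$ is at least $\max(2^{-1/p},2^{1/p-1})$. Chernykh proved that this bound is attained at $\delta=\pi/n$ for $p=2$, and at $\delta=2\pi/n$ for $1\le p<2$. We prove that for $2<p<\infty$ it is attained at no $\delta<\pi$, even if trigonometric polynomials are replaced by an arbitrary finite-dimensional subspace. For trigonometric polynomials we find the exact exponential order of the excess. For $1\le p<2$ we prove that Chernykh's step $2\pi/n$ cannot be reduced to $\pi/n$.

## 1. Introduction

Functions are real-valued and defined on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Haar measure on $\mathbb T$ has total mass 1, and $|A|$ is the Haar measure of $A$. Integrals with explicit endpoints are ordinary Lebesgue integrals. For $1\le p<\infty$ put
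$$f_t=f(\cdot+t),\qquad D_f(t)=\|f_t-f\|_p^p,\qquad \omega(f,\delta)_p=\max_{|t|\le\delta}D_f(t)^{1/p}.$$
For a finite-dimensional subspace $V\subset L_p$, let $E(f,V)$ be the distance from $f$ to $V$. The *Jackson constant* $K_p(V,\delta)$ is the least $K\le\infty$ such that
$$E(f,V)\le K\,\omega(f,\delta)_p\qquad\text{for all }f\in L_p .$$
For the space $\mathcal T_{n-1}$ of trigonometric polynomials of degree less than $n$, we write $E_{n-1}(f)$ and $K_p(n,\delta)$. Set
$$\varkappa_p=\max\big(2^{-1/p},\,2^{1/p-1}\big).$$

### Previous results

See Ivanov's survey [7] for the history of the problem.

* In the uniform norm, Korneichuk [8] proved that the best constant valid for all $n$ at $\delta=\pi/n$ is $1$.
* Berdyshev [2] proved the lower bound $K_p(n,\delta)\ge\varkappa_p$.
* Chernykh [3] proved $K_2(n,\pi/n)=\varkappa_2$. The step $\pi/n$ cannot be reduced [1].
* Chernykh [4] proved $K_p(n,2\pi/n)=\varkappa_p$ for $1\le p<2$.
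* When all shifts are allowed, $K_p(n,\pi)=\varkappa_p$ for every $p$. This is the Jung constant of $L_p$; see Ivanov [6].
* There are non-sharp upper bounds valid for all $p$, such as $K_p(n,\pi/n)\le 5/4$ and $K_p(n,2\pi/n)\le17/16$ [5, Theorems 4 and 5].

These results leave two questions. Does Chernykh's theorem extend to $p>2$, that is, is $K_p(n,\tau/n)=2^{-1/p}$ for some fixed $\tau$? And for $p<2$, does it hold at the step $\pi/n$, as it does in $L_2$ and in the uniform norm? To my knowledge both have remained open, and no lower bound better than Berdyshev's was known for $\delta\ge\pi/n$. Both answers are negative.

### New results

**Theorem 1.** *Let $2<p<\infty$ and $0<\delta<\pi$. Then $K_p(V,\delta)>2^{-1/p}$ for every finite-dimensional subspace $V\subset L_p$.*

To describe the size of the excess, define
$$\gamma(\delta)=\log\frac{1+\sin(\delta/2)}{1-\sin(\delta/2)}=\int_0^\delta\frac{dt}{\cos(t/2)} .$$

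**Theorem 2.** *Let $2<p<\infty$ and $0<\delta_0<\pi$. Uniformly for $n\ge1$ and $1/n\le\delta\le\delta_0$,*
$$\log\big(K_p(n,\delta)-2^{-1/p}\big)=-\frac{p}{p-2}\,n\gamma(\delta)+O_{p,\delta_0}\big(\log(2+n\delta)\big).$$

In particular, for fixed $\delta\in(0,\pi)$,
$$\lim_{n\to\infty}\big(K_p(n,\delta)-2^{-1/p}\big)^{1/n}=\Big(\frac{1-\sin(\delta/2)}{1+\sin(\delta/2)}\Big)^{p/(p-2)} .$$
For $\tau\ge2$ and $n\ge\tau^2$, the theorem gives $K_p(n,\tau/n)-2^{-1/p}=\exp\big(-\tfrac{p}{p-2}\tau+O_p(\log\tau)\big)$.

**Theorem 3.** *Let $1\le p<2$. There is $\tau>\pi$ such that $\liminf_{n\to\infty}K_p(n,\tau/n)>2^{1/p-1}$.*

Combining these theorems with the results quoted above gives the following classification.

**Corollary.** *Let $1\le p<\infty$.*

1. *$K_p(n,\pi/n)=\varkappa_p$ for all $n$ if and only if $p=2$.*
2. *There is $\tau$ with $K_p(n,\tau/n)=\varkappa_p$ for all $n$ if and only if $p\le2$.*
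3. *For $p>2$ and any $n$, $K_p(n,\delta)=\varkappa_p$ if and only if $\delta\ge\pi$.*

We do not obtain a closed formula for $K_p(n,\delta)$ when it exceeds $\varkappa_p$, nor the least admissible $\tau$ for $p<2$.

### Method

The starting point is an idea of Shargorodsky and Sharia [12, Lemma 3.3], who used it to find the optimal constant in the bounded compact approximation property of $L_p$. A finite-rank operator sees, up to a small error, only the averages over the cells of a finite partition. One can therefore transplant an extremal distribution into every cell. In their problem it is a two-point law with $\mathbb E\,|\xi|^{p-1}\operatorname{sgn}\xi=0$.

For Jackson's inequality, using the same law in every cell recovers only Berdyshev's bound. We let the two-point law depend on the point $x$, as in a Young measure. We then require only that $x\mapsto\mathbb E\,|X_x|^{p-1}\operatorname{sgn}X_x$ annihilate $V$. Sampling the cells independently controls all shifts at once. This yields our lower bounds. The matching upper bound in Theorem 2 is proved by duality.

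## 2. Transplantation

Let $1\le p<\infty$ and $\psi(a)=|a|^{p-1}\operatorname{sgn}a$. Write $\langle f,g\rangle=\int fg$, and $g\perp V$ if $\langle g,v\rangle=0$ for all $v\in V$.

A *field* is a family of random variables $X_x$, $x\in\mathbb T$, where $X_x$ takes the values $a_1(x),\dots,a_k(x)$ with probabilities $\alpha_1(x),\dots,\alpha_k(x)$. We require $a_i$, $\psi(a_i)$ and $\alpha_i$ to be bounded, with finitely many discontinuities. Only the individual laws matter. Let $X'_y$ denote a copy of $X_y$ independent of $X_x$, and put
$$N=\int\mathbb E|X_x|^p\,dx,\qquad G(x)=\mathbb E\,\psi(X_x),\qquad W(t)=\int\mathbb E|X_x-X'_{x+t}|^p\,dx .$$

**Lemma 4.** *Suppose that $V\subset L_p$ is finite-dimensional and $G\perp V$. For every $\varepsilon>0$ there is a step function $f$ with*
$$E(f,V)^p\ge N-\varepsilon,\qquad D_f(t)\le W(t)+\varepsilon\quad\text{for all }t .$$
*Consequently, if $N>0$, then $K_p(V,\delta)^{-p}\le\max_{|t|\le\delta}W(t)/N$.*

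*Proof.* Split $\mathbb T$ into $L$ equal arcs $I_j$ with left endpoints $x_j$. Let $f=Y_j$ on $I_j$, where the $Y_j$ are independent and $Y_j$ has the law of $X_{x_j}$. Let $N_L,G_L,W_L$ belong to the discretised field, which equals $X_{x_j}$ on $I_j$.

As $L\to\infty$, we have $N_L\to N$, and $G_L\to G$ boundedly almost everywhere. The integrand defining $W$ is a Lipschitz function of the values of the $a_i$ and $\alpha_i$ at $x$ and $x+t$. Hence $W$ is continuous and $W_L\to W$ uniformly.

Let $t=2\pi l/L$ with $l\not\equiv0\pmod L$. Then $\mathbb ED_f(t)=W_L(t)$, and changing one $Y_j$ changes $D_f(t)$ by $O(1/L)$. The bounded differences inequality [10] gives
$$\mathbb P\big(D_f(t)>W_L(t)+\eta\big)\le e^{-c\eta^2L}\qquad(\eta>0).$$
Also $D_f(0)=0\le W(0)$, and $D_f$ is affine between consecutive grid points. By a union bound, $D_f\le W+\varepsilon$ everywhere with probability tending to 1.

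The variable $\|f\|_p^p$ has mean $N_L$ and variance $O(1/L)$. For $v\in V$, the variable $\langle\psi(f),v\rangle$ has mean $\langle G_L,v\rangle\to0$ and variance at most $C\sum_j(\int_{I_j}|v|)^2\to0$. Since $\dim V<\infty$, we obtain, in probability,
$$\|f\|_p^p\to N,\qquad \eta_L:=\sup_{v\in V,\ \|v\|_p\le1}|\langle\psi(f),v\rangle|\to0 .$$
A best approximant $v$ of $f$ satisfies $\|v\|_p\le2\|f\|_p$. By convexity,
$$\|f-v\|_p^p\ge\|f\|_p^p-p\langle\psi(f),v\rangle\ge\|f\|_p^p-2p\,\eta_L\|f\|_p .$$
So for large $L$ some realisation of $f$ has both required properties. ∎

With $\Phi(a,b)=|a-b|^p-|a|^p-|b|^p$, we have
$$W(t)=2N+\int\mathbb E\,\Phi(X_x,X'_{x+t})\,dx. \tag{1}$$

We also use dilations. If $F(x)=f(rx)$ with $r\in\mathbb N$, then
$$D_F(t)=D_f(rt),\qquad E_{n-1}(F)\ge E_{\lceil n/r\rceil-1}(f). \tag{2}$$
The inequality follows by averaging an approximant of $F$ over the shifts by multiples of $2\pi/r$.

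## 3. Proof of Theorem 1

**Lemma 5.** *Let $V\subset L_1$ be finite-dimensional and $0<\delta<\pi$. There are $u,g\in C(\mathbb T)$ with $g\perp V$ and $\langle g,u_t+u_{-t}\rangle\ge1$ for $|t|\le\delta$.*

*Proof.* Let $d=\dim V$. For $S\subset\mathbb N$ with $d+1$ elements, consider the map
$$v\mapsto(\arg\hat v(k)\bmod\pi)_{k\in S}.$$
It is smooth on the open subset of $V$ where these Fourier coefficients are all nonzero. Its image is therefore a null set in $(\mathbb R/\pi\mathbb Z)^{S}$. There are countably many $S$, so some sequence $(\theta_k)_{k\ge1}$ has, for every $S$, its restriction to $S$ outside that image. Put
$$u(x)=\sum_{k\ge1}2^{-k}\cos(kx+\theta_k).$$

Let $\nu$ be an even probability measure on $[-\delta,\delta]$. Its Fourier coefficients are real. Infinitely many are nonzero, because a nonzero trigonometric polynomial cannot vanish on an arc. Thus $\widehat{\nu*u}(k)$ is nonzero with argument $\theta_k\bmod\pi$ for infinitely many $k\ge1$. Hence $\nu*u\notin V$.

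The set of all these functions $\nu*u$ is convex and compact in $C(\mathbb T)$. Separate it strictly from $V$ in the space $L_1$, equipped with the weak topology induced by $C(\mathbb T)$. This gives $g\in C(\mathbb T)$ with $g\perp V$ and $\langle g,\nu*u\rangle\ge1$ for all such $\nu$. Now take $\nu$ uniform on $\{t,-t\}$. ∎

Let $p>2$, and take $u,g$ from Lemma 5. Let $s\to0^+$ and put $\eta=s^{p/2}$. Since $p>2$,
$$s^{p-1}=o(\eta),\qquad s^p=\eta^2=o(\eta s).$$
Put $b=su$ and $r=\eta g-\psi(b)$, and let $r_\pm=\max(\pm r,0)$. Let $X_x$ equal $\pm1$ with probabilities
$$\alpha_\pm(x)=\frac{r_\pm(x)}{1\mp\psi(b(x))},$$
and equal $b(x)$ otherwise. For small $s$ this is a field, and $G=\psi(b)+r_+-r_-=\eta g\perp V$.

Uniformly in $x$ and $y$, we have $\alpha_\pm=O(\eta)$, $\alpha_+-\alpha_-=\eta g+o(\eta)$, and
$$\Phi(b(x),b(y))=O(s^p),\qquad \Phi(\pm1,b(y))=\mp p\,s\,u(y)+O(s^2).$$
The probability that both $X_x$ and $X'_y$ lie in $\{\pm1\}$ is $O(\eta^2)$. Therefore
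$$\mathbb E\,\Phi(X_x,X'_y)=-p\eta s\big(g(x)u(y)+g(y)u(x)\big)+o(\eta s).$$
By (1), uniformly for $|t|\le\delta$,
$$W(t)\le2N-p\eta s+o(\eta s).$$
For small $s$, Lemma 4 gives $K_p(V,\delta)^{-p}<2$. ∎

## 4. Theorem 2: the lower bound

In Sections 4 and 5 we put $\tau=n\delta\ge1$ and assume, as we may, that $\delta_0\ge1$. The positive constants $c,C$ depend only on $p$ and $\delta_0$. Let $T_l$ denote the Chebyshev polynomials. We use
$$\cosh\frac{\gamma(\delta)}2=\frac1{\cos(\delta/2)}\quad(0<\delta<\pi),\qquad \delta\le\gamma(\delta)\le\delta+C\delta^3\quad(0<\delta\le\delta_0).$$

**A function orthogonal to $\mathcal T_n$.** Let $h=(\pi-\delta_0)/(4n)$, $J=[-h,h]$ and $\beta=\delta+2h$. Then $n\gamma(\beta)\le n\gamma(\delta)+C$. Every $P\in\mathcal T_n$ satisfies
$$\Big|\int P\Big|\le e^{n\gamma(\beta)}\max_{\beta\le|t|\le\pi}|P(t)| .$$
Indeed, we may assume that $P$ is even, so that it is an algebraic polynomial in $\cos t$. The increasing affine map of $[-1,\cos\beta]$ onto $[-1,1]$ sends $1$ to $\cosh\gamma(\beta)$. Chebyshev's extremal inequality then bounds $\|P\|_\infty$ by $T_n(\cosh\gamma(\beta))=\cosh(n\gamma(\beta))$ times the maximum above.

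By the Hahn–Banach and Carathéodory theorems, there is a finitely supported signed measure $\sigma$ on $\{\beta\le|t|\le\pi\}$ with $\|\sigma\|\le e^{n\gamma(\beta)}$ and $\int P\,d\sigma=\int P$ for all $P\in\mathcal T_n$. The step function $g(x)=1-\sigma(x+J)/|J|$ satisfies
$$g\perp\mathcal T_n,\qquad g(x)=1\ \text{ for }|x|<\delta+h,\qquad \|g\|_\infty\le M:=\frac{2e^{n\gamma(\beta)}}{|J|}\le Cne^{n\gamma(\delta)} .$$

**The field.** Define $s\in(0,1)$ by $s^{p-2}=|J|/(2^pM^2)$. For $x\in J$, let $X_x=s$. For $x\notin J$, let $X_x=\operatorname{sgn}g(x)$ with probability $s^{p-1}|g(x)|\le1$, and $X_x=0$ otherwise. Then
$$G=s^{p-1}g\perp\mathcal T_{n-1},\qquad 0<N\le s^{p-1}M .$$
Let $|t|\le\delta$ and $y=x+t$. Note that $\Phi(a,0)=0$. For almost every $x$, one of three cases occurs.

* Both $x$ and $y$ lie in $J$. Then $\mathbb E\,\Phi(X_x,X'_y)=-2s^p$.
* Exactly one lies in $J$. Then $g=1$ at the other point, and $\mathbb E\,\Phi=s^{p-1}\big((1-s)^p-1-s^p\big)\le-s^p$.
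* Neither lies in $J$. Then $\mathbb E\,\Phi\le2^ps^{2p-2}M^2=s^p|J|$.

In all cases $\mathbb E\,\Phi\le s^p\big(|J|-1_J(x)-1_J(y)\big)$. By (1), $W(t)\le2N-s^p|J|$. Lemma 4 gives
$$K_p(n,\delta)^{-p}\le2-\frac{s|J|}{M}=2-|J|^{\frac{p-1}{p-2}}(2M)^{-\frac p{p-2}} .$$
Hence, for all $n\ge1$ and $0<\delta\le\delta_0$,
$$K_p(n,\delta)-2^{-1/p}\ge c\,n^{-C}\exp\Big(-\frac p{p-2}\,n\gamma(\delta)\Big). \tag{3}$$

**Uniformity.** We must replace $n^{-C}$ by $\tau^{-C}$. This is immediate if $n\le\tau^2$. Otherwise put
$$r=\lfloor n/\tau^2\rfloor,\qquad n'=\lceil n/r\rceil\le3\tau^2,\qquad \delta'=r\delta\le1/\tau .$$
By (2), $K_p(n,\delta)\ge K_p(n',\delta')$. Moreover,
$$n'\gamma(\delta')\le(\tau+1)(1+C\tau^{-2})\le n\gamma(\delta)+C .$$
Applying (3) to $(n',\delta')$ completes the proof of the lower bound.

## 5. Theorem 2: the upper bound

For bounded $\tau$, the upper bound follows from the classical Jackson inequality $K_p(n,1/n)\le C$. So assume that $\tau$ is large, and write $\gamma=\gamma(\delta)$.

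**Step 1: a kernel.** Let $m=\lceil1/\delta\rceil\le n$ and $l=n-m$. Let $\mathcal F_m$ be the Fejér kernel of degree $m-1$, so that $\int\mathcal F_m=1$ and $\mathcal F_m(0)=m$. Put
$$P_0(t)=\mathcal F_m(t)\,T_l\Big(\frac{\cos(t/2)}{\cos(\delta/2)}\Big)^2,\qquad P=P_0\Big/\int P_0 .$$
Then $P\in\mathcal T_{n-1}$ is even and nonnegative.

Its Fourier coefficients are also nonnegative. To see this, use
$$T_l(\lambda y)=\sum_j\frac{(\lambda-1)^j}{j!}\,y^jT_l^{(j)}(y)\qquad(\lambda\ge1).$$
Derivatives of Chebyshev polynomials are nonnegative combinations of Chebyshev polynomials. So $T_l(\lambda\cos\theta)$ is a cosine polynomial in $\theta$ with nonnegative coefficients, and this property is preserved by products.

Since $P_0\ge0$, we have $\int P_0\ge P_0(0)/(2n)\ge me^{l\gamma}/(8n)$. Also $m\gamma\le C$ and $n/m\le\tau$. Therefore
$$P(t)\le\kappa\,\mathcal F_m(t)\quad(\delta\le|t|\le\pi),\qquad\text{where }\kappa=C\tau e^{-n\gamma}. \tag{4}$$
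For large $\tau$ we have $\kappa\le\frac12$, so $\int_{|t|\le\delta}P\ge\frac12$. It follows that $P(0)=\max P\ge\pi/(2\delta)$. As $\hat P\ge0$,
$$P(t)\ge P(0)\cos1\ge\frac1{2\delta}\qquad(|t|\le1/n). \tag{5}$$

**Step 2: duality.** Suppose that $E_{n-1}(f)=1$. Let $F$ be $f$ minus its best approximant, and let $g=\psi(F)$. Then $g\perp\mathcal T_{n-1}$. With $q=p/(p-1)\in(1,2)$, we have $|g|^q=|F|^p$ and $|g|^{q-1}=|F|$. Define
$$b(y,z)=|y|^q+|z|^q-|y-z|^q,$$
$$A(t)=\langle F_t,g\rangle+\langle F,g_t\rangle,\qquad B(t)=\int b\big(g(x),g(x+t)\big)\,dx .$$
By orthogonality, $\langle f_t-f,g_t-g\rangle=\langle F_t-F,g_t-g\rangle=2-A(t)$. Also $\|g_t-g\|_q^q=2-B(t)$. Young's inequality $|y|^p\ge pyz-(p-1)|z|^q$ therefore gives
$$D_f(t)\ge2-pA(t)+(p-1)B(t). \tag{6}$$
Since $P*F\in\mathcal T_{n-1}$, we have $\int AP=0$.

**Step 3: the positive term.** Write $b=b_0+b_1$, where
$$b_1(y,z)=\tfrac12\big(|y+z|^q-|y-z|^q\big)=c_q\int_0^\infty\sin(\xi y)\sin(\xi z)\,\frac{d\xi}{\xi^{1+q}},\qquad c_q>0.$$
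This follows from the classical representation $|y|^q=c_q\int_0^\infty(1-\cos\xi y)\,\xi^{-1-q}d\xi$; see Schoenberg [11]. Since $\hat P\ge0$, the contribution of $b_1$ to $\int BP$ is nonnegative. Fubini's theorem applies because $g\in L_q$.

For $0<|z|\le|y|$, concavity of $t\mapsto t^{q/2}$ gives
$$b_0(y,z)\ge|y|^q+|z|^q-(y^2+z^2)^{q/2}\ge|z|^q-\tfrac q2|y|^{q-2}z^2\ge\big(1-\tfrac q2\big)|z|^q .$$
Also $b_0$ is symmetric and $b_0(y,0)=0$. Hence
$$\int BP\ge c\iint\min\big(|F(x)|,|F(y)|\big)^pP(x-y)\,dx\,dy .$$
Split $\mathbb T$ into $L=7n$ equal arcs $I_j$, each of length less than $1/n$. Let $Q_j$ be the average of $\min(|F(x)|,|F(y)|)^p$ over $I_j\times I_j$, and let $Q=L^{-1}\sum_jQ_j$. By (5),
$$\int BP\ge cQ/\tau. \tag{7}$$

**Step 4: the tail.** Let $u_j,v_j,N_j$ be the averages of $|F|,|F|^{p-1},|F|^p$ over $I_j$. Thus $L^{-1}\sum_jN_j=1$. The proportion of $I_j$ on which $|F|>\lambda$ is at most $\min(1,Q_j^{1/2}\lambda^{-p/2})$. Since $p>2$, integration in $\lambda$ gives
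$$u_j\le CQ_j^{1/p},\qquad v_j\le CQ_j^{1/2}R^{p/2-1}+N_j/R\quad\text{for every }R>0.$$
Taking $R=(N_j^2/Q_j)^{1/p}$, we get $v_j\le CN_j^{1-2/p}Q_j^{1/p}$. If $Q_j=0$, then $F=0$ on $I_j$ and this bound is trivial.

Put $\rho_{i-j}=L^{-1}\sup_{x\in I_i,\,y\in I_j}\mathcal F_m(x-y)$, with indices modulo $L$. Then $\sum_k\rho_k\le C$, because $m\le L$ and $\mathcal F_m(t)\le Cm/(1+m^2t^2)$ for $|t|\le\pi$. By Hölder's inequality,
$$\iint|F(x)|^{p-1}|F(y)|\,\mathcal F_m(x-y)\,dx\,dy\le C\sum_k\rho_k\,\frac1L\sum_iN_i^{1-2/p}Q_i^{1/p}Q_{i-k}^{1/p}\le CQ^{2/p}.$$
The mean value theorem gives $|b(y,z)|\le C(|y|^{q-1}|z|+|y||z|^{q-1})$. Consequently
$$|A(t)|+|B(t)|\le C\int\big(|F|^{p-1}|F_t|+|F||F_t|^{p-1}\big).$$
Using (4), we obtain
$$\int_{|t|>\delta}\big(|A|+|B|\big)P\le C\kappa\,Q^{2/p}. \tag{8}$$

**Step 5: conclusion.** Multiply (6) by $P$ and integrate over $|t|\le\delta$. By (7), (8) and $\int AP=0$,
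$$\big(\omega(f,\delta)_p^p-2\big)\int_{|t|\le\delta}P\ \ge\ \frac{cQ}{\tau}-C\kappa Q^{2/p}\ \ge\ -C\tau^{\frac2{p-2}}\kappa^{\frac p{p-2}} .$$
The last inequality comes from minimising over $Q\ge0$. The integral on the left lies in $[\frac12,1]$, so
$$K_p(n,\delta)^{-p}\ge2-C\tau^C\exp\Big(-\frac p{p-2}\,n\gamma\Big).$$
Since $n\gamma\ge\tau$ and $\tau$ is large, this implies
$$K_p(n,\delta)-2^{-1/p}\le C\tau^C\exp\Big(-\frac p{p-2}\,n\gamma\Big).$$
Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

Let $1\le p<2$. Let $\nu_m$ be the probability measure with Lebesgue density $\frac m4|\sin mt|$ on $[-\pi/m,\pi/m]$. This is the weight from Chernykh's $L_2$ theorem. Its Fourier coefficients are
$$\hat\nu_m(k)=\frac{\cos^2(\pi k/2m)}{1-(k/m)^2}\quad(k\ne\pm m),\qquad\hat\nu_m(\pm m)=0 .$$
Write $[u,v]=\langle u,\nu_m*v\rangle$, a symmetric bilinear form.

We first violate the inequality on average with respect to $\nu_m$. We then turn the average into a maximum.

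### 6.1. Failure on average

**Lemma 6.** *There are $m\ge2$ and a step function $f$ with $\int D_f\,d\nu_m<2^{p-1}E_{m-1}(f)^p$.*

*Proof for $1<p<2$.* Split $\mathbb T$ into $2m$ arcs $I_j$ of length $\pi/m$, centred at the points $j\pi/m$. On $I_j$ put $e=(-1)^j$ and $\alpha=\cos(j\pi/m)$. Let $h=\alpha e$ and $z(x)=\cos((m+1)x)$.

The spectrum of $e=\operatorname{sgn}\cos mx$ consists of odd multiples of $m$. Hence $e\perp\mathcal T_{m-1}$ and $[e,\cdot\,]=0$. In particular $[\alpha^2e,e]=0$, so
$$[h,h]=-\frac12\iint e\,e_t\,(\alpha-\alpha_t)^2\,dx\,d\nu_m(t)=O(m^{-2}).$$
Since $h=e\cos x+O(1/m)$, we have $\beta:=\langle h,z\rangle=1/\pi+O(1/m)$. Also $\hat\nu_m(m+1)\sim-\pi^2/(8m)$.

Put $v=-(2-p)\beta z$. Then, as $m\to\infty$,
$$\Gamma:=[v+h,\ v-(p-1)h]=-\tfrac12(2-p)^2\beta^2\,\hat\nu_m(m+1)-(p-1)[h,h]\sim\frac{(2-p)^2}{16m}.$$
Fix $m$ with $\Gamma>0$.

Let $R=1+\|v\|_\infty$. For small $\varepsilon>0$ put
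$$a=1+\varepsilon\alpha,\qquad g=(1-R\varepsilon)e+\varepsilon v,\qquad w=a^{1-p}g .$$
Then $|g|\le1-\varepsilon\le a^{p-1}$, so $|w|\le1$. Let $X_x=\pm a(x)$ with probabilities $(1\pm w(x))/2$. This field has $G=g\perp\mathcal T_{m-1}$ and $N=\int a^p$. Moreover,
$$W(t)=\int\Big(\frac{1-ww_t}2\,(a+a_t)^p+\frac{1+ww_t}2\,|a-a_t|^p\Big)dx .$$

For $|t|\le\pi/m$, the points $x$ and $x+t$ lie in the same arc or in adjacent arcs. In the first case $a=a_t$. In the second, both $1+ww_t$ and $a-a_t$ are $O(\varepsilon)$. So the second summand is $O(\varepsilon^{1+p})$. In the first summand use $(a+a_t)^p\le2^{p-1}(a^p+a_t^p)$. This gives
$$\int W\,d\nu_m\le2^{p-1}\big(N-[a^pw,w]\big)+O(\varepsilon^{1+p}).$$
Uniformly on $\mathbb T$,
$$a^pw=(1-R\varepsilon)e+\varepsilon(v+h)+O(\varepsilon^2),\qquad w=(1-R\varepsilon)e+\varepsilon\big(v-(p-1)h\big)+O(\varepsilon^2).$$
Since $[e,\cdot\,]=0$, we get $[a^pw,w]=\Gamma\varepsilon^2+O(\varepsilon^3)$. As $p>1$, it follows that $\int W\,d\nu_m<2^{p-1}N$ for small $\varepsilon$. Lemma 4 now supplies $f$.

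*Proof for $p=1$.* Take $m=2$. By the implicit function theorem, for small $\varepsilon>0$ the equation $\sin(\ell+\varepsilon)-\sin\varepsilon=\cos\ell$ has a solution
$$\ell=\frac\pi4+\frac{\sqrt2-1}2\,\varepsilon+O(\varepsilon^2).$$
Let $S=\{\varepsilon<|x|<\ell+\varepsilon\}$ and $f=1_S$. Let $g=1$ on $S\cup\{\pi/2+\ell<|x|\le\pi\}$, and $g=-1$ elsewhere. Then $g$ is even and has mean zero, and the equation for $\ell$ says that $\langle g,\cos x\rangle=0$. Thus $g\perp\mathcal T_1$, and for some $c>0$,
$$E_1(f)\ge\langle f,g\rangle=\ell/\pi\ge\tfrac14+c\varepsilon .$$

Let $u=1_{[-\pi/4,\pi/4]}$ and $d=f-u$. The function $\nu_2*u$ is Lipschitz and equals $\frac12$ on $[-\pi/4,\pi/4]$. The function $d$ is supported within $O(\varepsilon)$ of this interval, and $\|d\|_1=O(\varepsilon)$. Since $\nu_2$ has a bounded density,
$$[f,f]=[u,u]+2[u,d]+[d,d]=\tfrac18+\int d+O(\varepsilon^2).$$
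Also $\int f=\frac14+\int d$. Therefore
$$\int D_f\,d\nu_2=2\Big(\int f-[f,f]\Big)=\tfrac14+O(\varepsilon^2)<E_1(f)$$
for small $\varepsilon$. ∎

### 6.2. From the average to the maximum

The next lemma is a dual form of uniqueness in an extremal problem of Logan [9]; see also [1]. We include a proof.

**Lemma 7.** *Let $H\in C[0,\pi]$ satisfy $\int_0^\pi H(t)\sin t\,dt<0$. Then there is a finite sum $Z(t)=\sum_kc_k\cos\xi_kt$, with $c_k\ge0$ and rational $\xi_k\ge1$, such that $H<Z$ on $[0,\pi]$.*

*Proof.* Suppose not. Separate the cone of such sums from the open convex set $\{U\in C[0,\pi]:U>H\}$. We obtain a probability measure $\nu$ with $\int H\,d\nu\ge0$ and
$$\varphi(\xi):=\int\cos\xi t\,d\nu(t)\le0\qquad(|\xi|\ge1).$$
Symmetrise $\nu$ to an even probability measure on $[-\pi,\pi]\subset\mathbb R$.

For all $\varepsilon>0$ we have $\int_{-\infty}^\infty\varphi(\xi)e^{-\varepsilon\xi^2}d\xi\ge0$. With the sign condition, this implies $\varphi\in L_1(\mathbb R)$. So $\nu$ has a continuous density $v$ on $\mathbb R$, and $v(\pm\pi)=0$.

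The Fourier coefficients of $v$ on $[-\pi,\pi]$ are $\varphi(k)/2\pi$. They are nonpositive for $k\ne0$, hence absolutely summable by Fejér's theorem at $0$. Thus
$$0\le v(0)-v(\pi)=\frac1\pi\sum_{k\in\mathbb Z\text{ odd}}\varphi(k).$$
It follows that $\varphi(k)=0$ for all odd $k$. Consequently $v(\pi-t)=v(t)$ on $[0,\pi]$.

Every odd $k\ge3$ is a local maximum of $\varphi$. Using the symmetry of $v$, we get
$$0=-\varphi'(k)=2\int_0^\pi t\,v(t)\sin kt\,dt=\pi\int_0^\pi v(t)\sin kt\,dt .$$
For even $k$ the last integral vanishes by the same symmetry. Hence $v$ is a positive multiple of $\sin t$ on $[0,\pi]$. This contradicts $\int H\,d\nu\ge0$. ∎

Take $f^{(1)}$ and $m$ from Lemma 6, and apply Lemma 7 to
$$H(t)=D_{f^{(1)}}(t/m)-2^{p-1}E_{m-1}(f^{(1)})^p .$$
By (2), replacing $(f^{(1)},m)$ by $(f^{(1)}(r\,\cdot),rm)$ does not increase $H$. So we may assume that all $m\xi_k$ are integers. After relabelling, $Z(mt)=\sum_{k\ge m}c_k\cos kt$.

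Choose $\Lambda$ so large that the polynomial
$$w(x)=\sum_{k\ge m}\Big(\frac{2c_k}{2^{p-1}\Lambda^p}\Big)^{1/2}\cos kx$$
satisfies $|w|\le1$. Let $X_x=\pm\Lambda$ with probabilities $(1\pm w(x))/2$. This field has $G=\Lambda^{p-1}w\perp\mathcal T_{m-1}$, $N=\Lambda^p$, and
$$W(t)=2^{p-1}\Lambda^p\big(1-\langle w,w_t\rangle\big)=2^{p-1}N-Z(mt).$$

Let $f^{(2)}$ be given by Lemma 4 for this field, with sufficiently small $\varepsilon$. Put $d_i=E_{m-1}(f^{(i)})$ and $\Sigma=(d_1^p+d_2^p)/2>0$. Since $H<Z$, we have $\frac12(D_{f^{(1)}}+D_{f^{(2)}})<2^{p-1}\Sigma$ on $[-\pi/m,\pi/m]$. By continuity there are $\theta\in(0,1)$ and $\tau'>\pi$ with
$$\tfrac12\big(D_{f^{(1)}}(t)+D_{f^{(2)}}(t)\big)\le\theta\,2^{p-1}\Sigma\qquad(|t|\le\tau'/m). \tag{9}$$

### 6.3. Gluing the two functions

Fix $\tau\in(\pi,\tau')$, and let $q$ be the exponent conjugate to $p$. By duality there are $g^{(i)}\perp\mathcal T_{m-1}$ with
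$$\langle f^{(i)},g^{(i)}\rangle=d_i^p,\qquad\|g^{(i)}\|_q\le d_i^{p-1}.$$
For $p=1$ the last bound means $\|g^{(i)}\|_\infty\le1$.

Let $U_1,U_2$ be complementary half-circles. Let $\chi_i$ be the Fejér mean of degree $M$ of $1_{U_i}$, so that $\chi_i\ge0$, $\chi_1+\chi_2=1$ and $\int\chi_i=\frac12$. With $r=\lceil(n+M)/m\rceil$, put
$$f(x)=\sum_{i=1}^21_{U_i}(x)f^{(i)}(rx),\qquad g(x)=\sum_{i=1}^2\chi_i(x)g^{(i)}(rx).$$
The spectrum of $g$ lies in $\{|k|\ge rm-M\}$, and $rm-M\ge n$. Hence $E_{n-1}(f)\,\|g\|_q\ge\langle f,g\rangle$.

Let $n\to\infty$ with $M$ fixed. Recall Fejér's lemma: $\int\phi(x)u(rx)\,dx\to\int\phi\int u$ for $\phi\in L_\infty$ and $u\in L_1$. Together with convexity of $|\cdot|^q$, it gives
$$\limsup\|g\|_q\le\Sigma^{1-1/p},\qquad\langle f,g\rangle\to\Sigma_M:=\sum_{i,j}\langle1_{U_i},\chi_j\rangle\langle f^{(i)},g^{(j)}\rangle .$$
For $p=1$ the first bound is immediate. Note that $\Sigma_M\to\Sigma$ as $M\to\infty$.

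The functions $f^{(i)}$ are bounded. For $|t|\le\tau/n$, the points $x$ and $x+t$ lie in the same half-circle outside a set of measure $O(1/n)$. Each half-circle is a union of arcs of length $2\pi/r$, up to measure $O(1/n)$. Therefore, uniformly for $|t|\le\tau/n$,
$$D_f(t)=\tfrac12\big(D_{f^{(1)}}(rt)+D_{f^{(2)}}(rt)\big)+O(1/n).$$
For large $n$ we have $r\tau/n\le\tau'/m$, so (9) applies. Thus, for every large $M$,
$$\liminf_{n\to\infty}K_p(n,\tau/n)^p\ge\frac{\Sigma_M^p\,\Sigma^{1-p}}{\theta\,2^{p-1}\Sigma}.$$
As $M\to\infty$, the right side tends to $2^{1-p}/\theta>2^{1-p}$. Theorem 3 is proved. ∎

## References

1. V. V. Arestov, N. I. Chernykh, On the $L_2$-approximation of periodic functions by trigonometric polynomials, in *Approximation and Function Spaces (Gdańsk, 1979)*, North-Holland, 1981, 25–43.
2. V. I. Berdyshev, Jackson's theorem in $L_p$, *Trudy Mat. Inst. Steklov.* 88 (1967), 3–16.
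3. N. I. Chernykh, Jackson's inequality in $L_2$, *Trudy Mat. Inst. Steklov.* 88 (1967), 71–74.
4. N. I. Chernykh, Exact Jackson inequality in $L_p(0,2\pi)$ $(1\le p<2)$, *Trudy Mat. Inst. Steklov.* 198 (1992), 232–241.
5. S. Foucart, Yu. Kryakin, A. Shadrin, On the exact constant in Jackson–Stechkin inequality for the uniform metric, arXiv:math/0612283.
6. V. I. Ivanov, On the relation between the Jackson and Jung constants of the spaces $L_p$, *Math. Notes* 58 (1995), 1269–1275.
7. V. I. Ivanov, Direct and inverse theorems in approximation theory for periodic functions in S. B. Stechkin's papers and the development of these theorems, *Proc. Steklov Inst. Math.* 273, suppl. 1 (2011), S1–S13.
8. N. P. Korneichuk, The exact constant in Jackson's theorem on best uniform approximation of continuous periodic functions, *Dokl. Akad. Nauk SSSR* 145 (1962), 514–515.
9. B. F. Logan, Extremal problems for positive-definite bandlimited functions. II. Eventually negative functions, *SIAM J. Math. Anal.* 14 (1983), 253–257.
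10. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
11. I. J. Schoenberg, Metric spaces and positive definite functions, *Trans. Amer. Math. Soc.* 44 (1938), 522–536.
12. E. Shargorodsky, T. Sharia, Sharp estimates for conditionally centred moments and for compact operators on $L^p$ spaces, arXiv preprint (2020); *Math. Nachr.* 296 (2023).
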